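\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On closed systems beyond the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a dressed atom $P$ at distance $d$ from a quantum system $Q$, both coupled to the quantized electromagnetic field. Faupin, Fr\"ohlich and Schubnel showed that $P$ is approximately closed for times $t\ll d^{1/4}$. We show that, if the direct interaction of $P$ with $Q$ has short range, $P$ stays closed until the atom itself reaches $Q$, even if radiation from $Q$ arrives much earlier. If the atom moves away from $Q$, or if $Q$ is confined to a bounded region, $P$ is closed for all times. The error caused by radiation is $O(d^{-1/2+\gamma})$ for every $\gamma>0$, and no bound on the number of photons emitted by $Q$ is assumed. Examples show that the exponent $1/2$ and the range of times are optimal.
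\end{abstract}

\maketitle

\section{Introduction}

An experiment on an atom can be analyzed without knowing what goes on in the next room. Faupin, Fr\"ohlich and Schubnel \cite{FFS} turned this fact into theorems about two models. In the first there is no radiation field, and a particle flying away from a system $Q$ is closed for all times. In the second, a dressed atom $P$, initially in a ball of radius $R$, and a system $Q$, at a distance of order $d>R^2$, are both coupled to the electromagnetic field $E$. Their main result \cite[Theorem 2.3]{FFS} bounds the influence of $Q$ on observables of $P$ by a multiple of
\begin{equation}\label{old}
(d/R)^{(-1+\gamma)/2}+\la t\ra Rd^{-1/2}+t^2d^{-1/2}+td^{-\beta},
\end{equation}
where $d^{-\beta}$ is the size of the direct interaction. This is small only for $t\ll d^{1/4}$. It also requires a hypothesis, (B5), on the growth of the number of photons emitted by $Q$.

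One might expect the true limit to be the time $t\sim d$ at which light from $Q$ arrives. Arguments based on a maximal speed of propagation (see \cite{BFS} for photons, and \cite{SiW,Si} for information and entanglement) stop there. We prove that this is not the limit. At time $t$ the atom is spread over a volume of order $t^3$. The amplitude for it to meet radiation of bounded energy is therefore of order $t^{-3/2}$, whatever $Q$ does, and the integral of this from $t\sim d$ to infinity is of order $d^{-1/2}$.

Combining dispersive decay with Cook's method is a familiar device in the scattering theory of dressed particles; see, e.g., \cite{Fr,CF}. We also use the scattering identification operator $I$ of \cite{HS,DG,FGS}, as does \cite{FFS}. The difficulty is that $I$ is unbounded, while nothing is known about the radiation from $Q$ except a bound on its energy. We replace $I$ by a bounded, local operator which damps the radiation according to its energy near the atom. We then show that this operator hardly changes the reduced state of $P$.

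The model and the results are stated in Section \ref{s:res}. The main theorem is proved in Section \ref{s:proof}. Appendix \ref{a:A} contains technical lemmas, and Appendix \ref{a:B} the proof of optimality.

\section{Summary and interpretation of main results}\label{s:res}

\subsection{The model}
Let $\cH=\cH_P\otimes\cH_Q\otimes\cF$, where $\cH_P=L^2(\R^3_x;\C^2)$ and $\cF$ is the symmetric Fock space over $\fh=L^2(\R^3_k;\C^3)$. Let $N$ be the photon number and $y=i\nabla_k$ the photon position. The Hamiltonian is
\[
H=H_P+H_Q+H_E+H_{P,E}+H_{P,Q}+H_{Q,E},
\]
with $H_P=-\Delta/2+\operatorname{diag}(\omega_0,0)$, $\omega_0>0$, $H_Q\ge0$, $H_E=\dG(|k|)$ and
\[
H_{P,E}=\sum_{i=1}^3\sigma_i\big(a^*(h^i_x)+a(h^i_x)\big),\qquad
h_x^i(k)=-i\lambda_0\chi(k)|k|^{1/2}e^{-ik\cdot x}P_\perp(k)e_i .
\]
Here $P_\perp(k)$ projects onto $k^\perp$, and $\chi\in C_0^\infty$ equals $1$ for $|k|\le1/2$ and $0$ for $|k|\ge1$. We put $H_{P\vee E}=H_P+H_E+H_{P,E}$, $H_{Q\vee E}=H_Q+H_E+H_{Q,E}$ and $\Lambda=H_Q+H_E+1$.

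This is Model 2 of \cite{FFS}, written without polarization vectors as in \cite{LL}. The longitudinal modes do not couple to the atom. In this form $h=h_0$ satisfies the bounds $|\partial^\ell h|\le C_\ell|k|^{1/2-|\ell|}$ used in \cite[Lemmas A.6, A.7]{FFS}. Singular polarization vectors are treated in Remark \ref{r:pol}.

With $P_E=\dG(k)$, the fiber of $H_{P\vee E}$ at total momentum $p$ is
\[
H(p)=\tfrac12(p-P_E)^2+\operatorname{diag}(\omega_0,0)+H_E+H_{P,E}|_{x=0}.
\]
Let $E(p)=\inf\sigma(H(p))$ and fix $0<\nu<1$. Throughout, $|\lambda_0|$ is so small that the following hold for $|p|<\nu$ (see Section \ref{a:cloud}).
\begin{itemize}
\item[(D1)] $E(p)$ is a simple eigenvalue. It and its normalized eigenvector $\psi(p)$ are smooth in $p$, and $|\la\binom01\otimes\vac,\psi(p)\ra|^2\ge3/4$.
\item[(D2)] $\operatorname{Hess}E(p)\ge1/2$.
\item[(D3)] $E(p-k)\ge E(p)-\frac{1+\nu}2|k|$ for all $k\in\R^3$.
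\end{itemize}
Fix a nonzero $\zeta\in C_0^\infty(\{|p|<\nu\})$. The dressed atom with wave function $u$ is
\[
\cJ(u)(x)=(2\pi)^{-3/2}\int\hat u(p)\zeta(p)e^{ix\cdot(p-P_E)}\psi(p)\,dp .
\]
Its velocities lie in $\cV=\nabla E(\operatorname{supp}\zeta)$, and we set $v=\max_{\xi\in\cV}|\xi|<1$. The identification operator is the closure of
\[
I:\ a^*(f_1)\cdots a^*(f_m)\vac\otimes\xi\longmapsto a^*(f_1)\cdots a^*(f_m)\xi ,
\]
where $\xi$ has finitely many photons. It acts trivially on $\cH_P$ and $\cH_Q$.

\subsection{Assumptions}
Informally, $Q$ acts on photons only in a region $\Omega$, its direct interaction with the atom decays away from $\Omega$, and its energy is bounded.

Fix $M\ge1$, $0<\delta\le1$, $\beta>0$ and $l\in\mathbb N$. Let $\Omega\subset\R^3$ be closed and nonempty, with $\dist(0,\Omega)\ge d$. Put $r(x)=1+\dist(x,\Omega)$, and let $1\le R\le\delta d/16$.
\begin{itemize}
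\item[\textbf{(C1)}] (\emph{Atom}) The functions $u_1,\dots,u_l$ are supported in $|x|\le R$, with $\|u_i\|_2\le M$ and $\sum_i\|\cJ(u_i)\|^2=1$.
\item[\textbf{(C2)}] (\emph{$Q$ and distant photons}) The vectors $\varphi_1,\dots,\varphi_l\in\cH_Q\otimes\cF$ are orthonormal, $\Gamma(1_{|y|\ge d})\varphi_i=\varphi_i$, and $\|\Lambda\varphi_i\|,\|e^{\delta N}\varphi_i\|\le M$.
\item[\textbf{(C3)}] (\emph{Interaction $P$--$Q$}) $H_{P,Q}$ is symmetric and $H$ is self-adjoint on $\cD(H_P+\Lambda)$. If $\Xi\in\cD(H)$ vanishes for $x\in\Omega$, then $\|H_{P,Q}\Xi\|\le M\|r^{-\beta}\Xi\|$.
\item[\textbf{(C4)}] (\emph{Interaction $Q$--$E$}) $H_{Q\vee E}$ is self-adjoint on $\cD(\Lambda)$, and $\|\Lambda e^{-itH_{Q\vee E}}\Lambda^{-1}\|\le M$ for all $t$. For $f\in C_0^\infty(\R^3_y\setminus\Omega)$, the operator $H_{Q,E}$ commutes with $a(f)$ and $a^*(f)$ in the sense of forms.
\item[\textbf{(C5)}] (\emph{Geometry}) One of the following holds:
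\begin{itemize}
\item[(a)] $\dist(s\cV,\Omega)\ge\delta(d+s)$ for all $s\ge0$ up to a time $t_*\le\infty$;
\item[(b)] $\operatorname{diam}\Omega\le M$; in this case we put $t_*=\infty$.
\end{itemize}
\end{itemize}
The bound in (C4) only names a constant. For some $M$ it follows from self-adjointness on $\cD(\Lambda)$, by the closed graph theorem. Hypotheses (B1)--(B4) of \cite{FFS} imply (C1)--(C4) with $\Omega=\{|y|\ge d\}$, after normalizing the $u_i$. Nothing replaces (B5).

\subsection{Main result}
Let $\Psi_{\rm in}$ be the unit vector proportional to $\sum_iI(\cJ(u_i)\otimes\varphi_i)$, and let $\rho_P=\sum_i|\cJ(u_i)\ra\la\cJ(u_i)|$. The deviation of $P$ from a closed system is
\[
\Delta(t)=\sup_{\|O\|\le1}\Big|\la e^{-itH}\Psi_{\rm in},Oe^{-itH}\Psi_{\rm in}\ra-\operatorname{Tr}\big(\rho_Pe^{itH_{P\vee E}}Oe^{-itH_{P\vee E}}\big)\Big|,
\]
where $O$ ranges over bounded operators on $\cH_P$. Put $R_t=1$ for $t\le d/16$, and $R_t=R$ for $t>d/16$.

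\begin{theorem}\label{t:main}
Assume \textup{(C1)--(C5)} and let $0<\gamma<1/2$. For all finite $t\in[0,t_*]$,
\[
\Delta(t)\le CR_t^{3/2}\Big(d^{-1/2+\gamma}+\int_0^t(d+s)^{-\beta}\,ds\Big).
\]
The constant $C$ depends only on $\gamma,\beta,\delta,M,l,\zeta$ and the parameters of $H_{P\vee E}$.
\end{theorem}

\begin{corollary}\label{c:ball}
Assume \textup{(B1)--(B4)} of \cite{FFS}, with $d>R^2\ge1$, and let $0<\tau<1/v$. Then
\[
\Delta(t)\le C_\tau R_t^{3/2}\big(d^{-1/2+\gamma}+td^{-\beta}\big),\qquad 0\le t\le\tau d .
\]
\end{corollary}

Indeed, (C5)(a) holds with $t_*=\tau d$ and any $\delta\le(1-\tau v)/(1+\tau)$. The condition $R\le\delta d/16$ holds for large $d$, and for bounded $d$ there is nothing to prove. The corollary implies \eqref{old}, which is trivial for $t>d/16$. For fixed $R$ and $\beta>1$, it extends the range $t\ll d^{1/4}$ up to the time of flight $d/v$ of the atom.

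\begin{corollary}\label{c:all}
Assume \textup{(C1)--(C5)} with $t_*=\infty$ and $\beta>1$. Then
\[
\sup_{t\ge0}\Delta(t)\le CR^{3/2}\big(d^{-1/2+\gamma}+d^{1-\beta}\big).
\]
\end{corollary}

This covers every $Q$ confined to a bounded region. It also covers the geometry of the first model of \cite{FFS}, now in the presence of the field: $\cV$ lies in a cone, $0\notin\cV$, and $\Omega$ is at distance $d$ from a wider cone.

\subsection{Optimality}
\begin{theorem}\label{t:opt}
Let $\lambda_0\neq0$, $l=1$, $\cH_Q=\C$, $\varphi_1=\vac$ and $\Omega=\{|y|\ge d\}$. Fix a compactly supported $u_1$ with $\|\cJ(u_1)\|=1$. In each of the following cases there are $c>0$ and interactions satisfying \textup{(C3)} and \textup{(C4)} for every $\beta$, with $M$ independent of $d$, such that for all large $d$:
\begin{itemize}
\item[(a)] given $0<\tau<1/v$, one has $H_{P,Q}=0$ and $\Delta(\tau d)\ge c\,d^{-1/2}$;
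\item[(b)] given $\tau>1/v$, one has $H_{Q,E}=0$ and $\Delta(\tau d)\ge c$.
\end{itemize}
\end{theorem}

These examples satisfy all hypotheses of \cite{FFS}, including (B5). Thus neither the exponent $1/2$ nor the threshold $1/v$ in Corollary \ref{c:ball} can be improved. The proof also shows that $C$ cannot be independent of $M$. We do not know whether $\gamma=0$ is allowed, and we do not claim that the factor $R^{3/2}$ is optimal.

\begin{remark}\label{r:pol}
Suppose that $y$ is instead defined on $L^2(\R^3;\C^2)$, using the polarization vectors $\varepsilon_1=(k_2,-k_1,0)/(k_1^2+k_2^2)^{1/2}$ and $\varepsilon_2=k\times\varepsilon_1/|k|$. Then Theorem \ref{t:main} holds with $\beta$ replaced by $\min(\beta,1-\gamma)$; see Section \ref{a:pol}. This still implies \eqref{old}, and replaces its restriction $t\ll d^{1/4}$ by $t\ll d^{1-\gamma}$.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

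\subsection{Plan of the proof}
In Section \ref{s:loc} we localize the photon cloud of the atom and estimate the energy of the other photons near it. In Section \ref{s:id} we construct the damped identification operator. In Section \ref{s:end} we use it to build an approximate solution of the Schr\"odinger equation, and we compute the reduced state of this solution.

\subsection{Notations and conventions}
We write $\lesssim$ for an inequality with a constant as in Theorem \ref{t:main}. Put
\[
\alpha=1-\gamma,\qquad\mu=\tfrac32-\gamma,\qquad Y_X=\la y-X\ra,\qquad Y=Y_0,\qquad\kappa=|k|^{1/2}\la k\ra^{-1/2}.
\]
We may assume $\beta\le\mu$, since $\int_0^\infty(d+s)^{-\mu}ds\lesssim d^{-1/2+\gamma}$. Fix $j_0\in C_0^\infty(\{|y|<1\};[0,1])$ with $j_0=1$ for $|y|\le1/2$.

For a one-photon operator $B$, let $(Ba)\xi\in\fh\otimes\cF$ be the result of applying $B$ to the function $k\mapsto a(k)\xi$. Thus $\|(Ba)\xi\|^2=\la\xi,\dG(B^*B)\xi\ra$. For $\Xi\in\fh\otimes\cH_Q\otimes\cF$ put $a^*[\Xi]=\int a^*(k)\Xi(k)\,dk$. The commutation relations give
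\[
\|a^*[\Xi]\|^2=\|\Xi\|^2+\iint\la a(k')\Xi(k),a(k)\Xi(k')\ra\,dk\,dk'.
\]
The Schwarz inequality with weight $|k'|/|k|$ then yields
\begin{equation}\label{cre}
\|a^*[\Xi]\|\le\|(\kappa^{-1}\otimes\Lambda^{1/2})\Xi\| .
\end{equation}

We use three standard facts.
\begin{itemize}
\item[(F1)] If $AA^*+BB^*\le1$, then $I(\Gamma(A)\otimes\Gamma(B))$ is a contraction, being the second quantization of the contraction $(A,B):\fh\oplus\fh\to\fh$. The same holds with three factors.
\item[(F2)] If $|\partial^\ell m|\le C_\ell|k|^{-|\ell|}$ and $|\eta|<3/2$, then $Y^\eta m(k)Y^{-\eta}$ is bounded \cite{KW}. This applies to $\kappa$ and $\la k\ra^{-1/2}$.
\item[(F3)] For $1/2\le\eta<3/2$, the operator $Y^{\eta-1/2}|k|^{-1/2}Y^{-\eta}$ is bounded \cite{SW}. By (F2), so is $Y^{\eta-1/2}\kappa^{-1}Y^{-\eta}$.
\end{itemize}
The Fourier transform of $\kappa^{-1}h$, a compactly supported symbol of order zero, is $O(Y^{-3})$. Hence
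\begin{equation}\label{hreg}
\|Y^\mu\kappa^{-1}h\|<\infty .
\end{equation}

\subsection{Localization of photons}\label{s:loc}
Let $u$ be one of the $u_i$ and $\varphi$ one of the $\varphi_i$. Set
\begin{gather*}
\Phi_t=e^{-itH_{P\vee E}}\cJ(u),\qquad\varphi_t=e^{-itH_{Q\vee E}}\varphi,\\
u_t=\zeta(-i\nabla)e^{-itE(-i\nabla)}u,\qquad U_t=\la\cdot\ra^{-5}*|u_t| .
\end{gather*}
A \emph{cloud} is a vector $\Phi\in\C^2\otimes\cF$ all of whose photons have $|k|\le1$. We write
\[
\|\Phi\|_X=\|\Gamma(KY_X^\alpha)\Phi\|,
\]
where $K$ is a large constant that may increase from one inequality to the next. In particular, factors $C^N$ are absorbed in this norm. The next two lemmas are proved in Appendix \ref{a:A}.

\begin{lemma}\label{l:cloud}
$\Phi_t(x)$ is a cloud, and $\|\Phi_t(x)\|_x\le C_KU_t(x)$ for every $K$. The same holds for $H_E\Phi_t$ and for the $x$-derivatives of $\Phi_t$.
\end{lemma}

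\begin{lemma}\label{l:one}
Let $F$ be one of the operators $1-j_0$, $\partial_ij_0$, $y\cdot\nabla j_0$, $[|k|,j_0]$. Let $F_\rho$ be its conjugate under the dilation that replaces $y$ by $y/\rho$. For $\rho\ge1$ and $0\le\eta,\eta'<3/2$,
\begin{align}
\|Y_X^{-\eta}|k|^{1/2}e^{-i\tau|k|}F_\rho|k|^{-1/2}\|&\lesssim\rho^{-\eta}&&\text{if }|X|+|\tau|\le\rho/4,\label{o1}\\
\|\kappa^{-1}F_\rho\kappa Y^{-\eta}\|&\lesssim\rho^{-\eta},\label{o2}\\
\|Y^{\eta'}F_\rho Y^{-\eta}\|&\lesssim\rho^{\eta'-\eta}&&\text{if }F\ne1-j_0.\label{o3}
\end{align}
\end{lemma}

The energy near $X$ of the photons in $\varphi_t$ is measured by
\[
\cE_\eta(t,X)=\big\|\big(Y_X^{-\eta}|k|^{1/2}\otimes\Lambda^{1/2}\big)a\varphi_t\big\| .
\]
Since $a(k)\Lambda^{1/2}=(\Lambda+|k|)^{1/2}a(k)$, we have $\cE_\eta\le\cE_0\le\|\Lambda\varphi_t\|\le M^2$.

\begin{lemma}\label{l:spread}
For $0\le\eta<3/2$ and $0\le t\le t_*$,
\[
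\big\|U_t\,\big(r^{-\eta}+\cE_\eta(t,\cdot)\big)\big\|_{L^2}\lesssim\Big(\frac{R_t}{d+t}\Big)^{\eta}.
\]
\end{lemma}

\begin{proof}
Write $u_t=\mathcal K_t*u$. By (D2) and stationary phase, $\|\mathcal K_t\|_\infty\lesssim t^{-3/2}$. Since $\|u\|_1\lesssim R^{3/2}$,
\begin{equation}\label{disp}
\|U_t\|_2\lesssim1,\qquad\|U_t\|_\infty\lesssim(R/t)^{3/2}.
\end{equation}
Integration by parts gives $|\mathcal K_t(x)|\lesssim\dist(x,t\cV)^{-5}$ where this distance is at least $\delta t/8$. Young's inequality then gives
\begin{equation}\label{tail}
\|1_{\dist(x,t\cV)\ge R+2L}\,U_t\|_2\lesssim L^{-2},\qquad L\ge\delta t/8 .
\end{equation}

\emph{Late times.} Let $t>d/16$. Splitting the integral at $|x-y|=t/R$, we obtain from \eqref{disp}
\[
\sup_y\int U_t(x)^2\la x-y\ra^{-2\eta}dx\lesssim(R/t)^{2\eta}.
\]
Now $\cE_\eta(t,x)^2$ is the convolution of $\la\cdot\ra^{-2\eta}$ with a nonnegative function of integral $\cE_0^2$. This proves the bound for $\cE_\eta$. It also proves the bound for $r^{-\eta}$ in case (C5)(b), where $r(x)\gtrsim\la x-y_0\ra$ for any $y_0\in\Omega$. In case (C5)(a), use \eqref{tail} with $L=\delta(d+t)/8$; off the set in \eqref{tail}, $r\ge\delta(d+t)/2$.

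\emph{Early times.} Let $t\le d/16$. By \eqref{tail} with $L=d/32$, the region $|x|>3d/16$ contributes $O(d^{-2})$. In its complement $r\ge d/2$, so it remains to show that $\cE_\eta(t,X)\lesssim d^{-\eta}$ for $|X|\le3d/16$.

Let $j=j_0(y/d)$. By (C2), $(ja)\varphi=0$. For a Schwartz function $f$, (C4) applies to $a(je^{i(t-s)|k|}f)$. Differentiating $e^{-i(t-s)H_{Q\vee E}}a(je^{i(t-s)|k|}f)\varphi_s$ weakly in $s$, we find
\[
(ja)\varphi_t=i\int_0^t\big(e^{-i(t-s)|k|}[|k|,j]\otimes e^{-i(t-s)H_{Q\vee E}}\big)a\varphi_s\,ds .
\]
By (C4) and interpolation, $\Lambda^{1/2}e^{-isH_{Q\vee E}}\Lambda^{-1/2}$ is uniformly bounded. Also $[|k|,j]=d^{-1}F_d$ with $F=[|k|,j_0]$. We apply \eqref{o1} to the integrand and to $((1-j)a)\varphi_t$. This gives $\cE_\eta(t,X)\lesssim td^{-1-\eta}+d^{-\eta}$.
\end{proof}

\subsection{A damped identification operator}\label{s:id}
Let $X$ be a point with $\rho=\rho(X):=\dist(X,\Omega)\ge2$. Define
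\begin{gather*}
j=j_0\Big(\frac{y-X}\rho\Big),\qquad w=(1-2\gamma)\int_1^\infty j_0\Big(\frac{y-X}\ell\Big)\ell^{-2+2\gamma}\,d\ell,\\
A=j\kappa w^{1/2},\qquad c=AA^*,\qquad b=1-c .
\end{gather*}
Then $w\le1$, $w$ is comparable to $Y_X^{-1+2\gamma}$, and $0\le c\le1$. For a cloud $\Phi$ and $\xi\in\cH_Q\otimes\cF$, we set
\[
T_X(\Phi)\xi=I\big(\Gamma(j)\Phi\otimes\Gamma(b)\xi\big).
\]
The factor $\Gamma(j)$ keeps the cloud away from $Q$, and $\Gamma(b)$ makes the operator bounded. The factors $\kappa$ in $c$ ensure that soft photons are counted only by their energy.

\begin{lemma}\label{l:T}
Write $T=T_X$, and let $|x-X|\le1$.
\begin{itemize}
\item[(a)] $\|T(\Phi)\xi\|\le\|\Phi\|_X\|\xi\|$ and $\|\Lambda^{1/2}T(\Phi)\xi\|\lesssim\|\Phi\|_X\|\Lambda^{1/2}\xi\|$.
\item[(b)] For $\xi=\varphi_t$, each of the vectors
\begin{gather*}
H_ET(\Phi)\xi-T(H_E\Phi)\xi-T(\Phi)H_E\xi,\qquad\partial_{X_i}T_X(\Phi)\xi,\\
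H_{P,E}T(\Phi)\xi-T(H_{P,E}\Phi)\xi
\end{gather*}
has norm $\lesssim\|\Phi\|_X\big(\cE_\mu(t,X)+\rho^{-\mu}\big)$. Here $H_{P,E}$ is evaluated at $x$.
\item[(c)] If $\|\Phi\|_X$ and $\|H_E\Phi\|_X$ are finite, then $T(\Phi)$ preserves $\cD(\Lambda)$ and commutes there with $H_Q$ and $H_{Q,E}$.
\end{itemize}
\end{lemma}

\begin{proof}
We move the origin to $X$. The identities below are algebraic on vectors with finitely many photons, and the estimates extend them by continuity.

(a) By (F3), $G=w^{-1/2}\kappa^{-1}Y^{-\alpha}$ is bounded, and
\begin{equation}\label{fact}
j=A\,GY^\alpha .
\end{equation}
Since $AA^*+b^2\le1$, the first bound follows from (F1) with $K\ge\|G\|$. For the second, note that $T$ commutes with $H_Q$ and that
\[
a\,T(\Phi)\xi=T((ja)\Phi)\xi+T(\Phi)(ba)\xi .
\]
By \eqref{o1} with $\eta=0$, the operator $|k|^{1/2}j|k|^{-1/2}$ is bounded uniformly in $\rho$. The same is then true with $w$, and hence with $b$, in place of $j$. Apply $|k|^{1/2}$ to the identity above, and use the first bound and $|k|\le1$ in $\Phi$.

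(b) For $f\in\fh$ put $|f|_\eta=\|Y^{-\eta}|k|^{1/2}f\|+\rho^{-\eta}\||k|^{1/2}f\|$. By \eqref{o1} with $F=1-j_0$ and (F2),
\begin{equation}\label{kj}
\|Y^{-\eta}\kappa jf\|\lesssim|f|_\eta,\qquad0\le\eta<3/2 .
\end{equation}
Let $D$ denote $[|k|,\cdot\,]$ or $\partial_{X_i}$. The first two vectors in (b) have the form
\begin{equation}\label{DT}
a^*\big[T\big((Dj\,a)\Phi\big)\xi\big]-a^*\big[T(\Phi)(Dc\,a)\xi\big].
\end{equation}
Since $\rho(X)$ is $1$-Lipschitz, $Dj$ is $\rho^{-1}$ times a combination, with bounded coefficients, of operators $F_\rho$ with $F\neq1-j_0$. By (F3) and \eqref{o3},
\[
\|\kappa^{-1}(Dj)Y^{-\alpha}\|\lesssim\|Y^{1/2}(Dj)Y^{-\alpha}\|\lesssim\rho^{-\mu}.
\]
So, by \eqref{cre} and (a), the first term of \eqref{DT} is $\lesssim\rho^{-\mu}\|\Phi\|_X$.

For the second term, write
\[
Dc=(Dj)\kappa w\kappa j+j\kappa(Dw)\kappa j+j\kappa w\kappa(Dj).
\]
By \eqref{o2}, $\kappa^{-1}j\kappa$ is bounded. By \eqref{o2}, and by \eqref{o1} with (F2),
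\[
\|\kappa^{-1}(Dj)\kappa w\|+\|w\kappa(Dj)|k|^{-1/2}\|\lesssim\rho^{-2+2\gamma}\le\rho^{-\mu}.
\]
By the adjoint of \eqref{o3}, $\|(Dw)Y^\mu\|\lesssim\int_1^\infty\ell^{-2+2\gamma}\ell^{\mu-1}d\ell<\infty$. Together with \eqref{kj}, these bounds give
\[
\|\kappa^{-1}(Dc)f\|\lesssim|f|_\mu .
\]
This remains true for vector-valued $f$. By \eqref{cre} and (a), the second term of \eqref{DT} is $\lesssim\|\Phi\|_X(\cE_\mu+\rho^{-\mu})$.

The third vector in (b) equals
\[
\sum_i\sigma_i\Big(a^*\big((1-j)h^i_x\big)T(\Phi)\xi-T\big(a((1-j)h^i_x)\Phi\big)\xi+T(\Phi)a(bh^i_x)\xi\Big).
\]
By \eqref{o2} and \eqref{hreg}, $\|\kappa^{-1}(1-j)h_x\|\lesssim\rho^{-\mu}$. This takes care of the first two terms. For the last one,
\begin{align*}
\|a(h_x)\xi\|&\le\|Y^\mu\kappa^{-1}h_x\|\,\|(Y^{-\mu}\kappa a)\xi\|,\\
\|a(ch_x)\xi\|&\le\|Y^\mu w\kappa jh_x\|\,\|(Y^{-\mu}\kappa ja)\xi\| .
\end{align*}
Both are $\lesssim\cE_\mu+\rho^{-\mu}$, by (F2), \eqref{hreg} and \eqref{kj}.

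(c) The proof of (b) bounds the first vector there by $C\|\Phi\|_X\|\Lambda\xi\|$ for any $\xi$. Hence $T(\Phi)$ is bounded on $\cD(\Lambda)$. Let $\Phi,\xi,\xi'$ have finitely many photons, with $\xi,\xi'\in\cD(\Lambda)$. By (C4),
\[
\la H_{Q,E}\xi',B\xi\ra=\la B^*\xi',H_{Q,E}\xi\ra
\]
for every polynomial $B$ in the operators $a(f),a^*(f)$ with $f\in C_0^\infty(\R^3\setminus\Omega)$. Let $\pi_n$ be finite-rank projections onto subspaces of $C_0^\infty(\R^3\setminus\Omega)$, increasing to $1_{\R^3\setminus\Omega}$. Replace $j$ by $\pi_nj$ and $c$ by $\pi_nc\pi_n$ in $T(\Phi)$. On vectors with a bounded number of photons, the result is such a polynomial. As $n\to\infty$, it and its adjoint converge on these vectors to $T(\Phi)$ and $T(\Phi)^*$. The claim follows by density.
\end{proof}

To compute reduced states, we pass to a damping by multiplication operators. Put $c'_x=Y_x^{-2\alpha}$ and $b'_x=1-c'_x$.

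\begin{lemma}\label{l:change}
For $|x-X|\le1$,
\[
\big\|T_X(\Phi)\varphi_t-I\big(\Gamma(j)\Phi\otimes\Gamma(b'_x)\varphi_t\big)\big\|\lesssim\|\Phi\|_x\big(\cE_{1/2-\gamma}(t,x)+\rho^{-1/2+\gamma}\big).
\]
\end{lemma}

\begin{proof}
Let $A_0=A$, $A_1=Y_x^{-\alpha}$ and $c_i=A_iA_i^*$. For $0\le\tau\le1$, let $c_\tau=(1-\tau)c_0+\tau c_1$ and $b_\tau=1-c_\tau$. Choose $m=0$ if $\tau\le1/2$, and $m=1$ otherwise. By \eqref{fact} or directly, $\Gamma(j)\Phi=\Gamma(A_m/2)\Phi^m$ with $\|\Phi^m\|\le\|\Phi\|_x$.

The $\tau$-derivative of $I(\Gamma(j)\Phi\otimes\Gamma(b_\tau)\varphi_t)$ is a difference of two terms, indexed by $i=0,1$. Put $s_0^2=(1-\tau)/2$ and $s_1^2=\tau/2$. The $i$-th term is
\[
s_i^{-1}I\big(\Gamma(A_m/2)\otimes\Gamma(b_\tau)\otimes\Gamma(s_iA_i)\big)\big[\Phi^m\otimes(A_i^*a)\varphi_t\big],
\]
where the removed photon is placed in the third Fock space. Since
\[
c_m/4+b_\tau^2+s_i^2c_i\le c_\tau+b_\tau^2\le1,
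\]
(F1) bounds this term by $s_i^{-1}\|\Phi\|_x\|(A_i^*a)\varphi_t\|$. The function $s_i^{-1}$ is integrable in $\tau$. Finally, \eqref{kj} and the adjoint of (F3) give
\begin{equation}\label{num}
\|(A_0^*a)\varphi_t\|\lesssim\cE_{1/2-\gamma}+\rho^{-1/2+\gamma},\qquad\|(Y_x^{-\alpha}a)\varphi_t\|\lesssim\cE_{1/2-\gamma}. \qedhere
\end{equation}
\end{proof}

The next lemma, proved in Section \ref{a:exch}, allows observables that are not local in $x$.

\begin{lemma}\label{l:exch}
For $i=1,2$, let $\Phi_i\in L^2(\R^3;\C^2\otimes\cF)$, and let $\xi_i\in\cH_Q\otimes\cF$ be unit vectors. Suppose that
\[
\|\Gamma(5Y_x^\alpha)\Phi_i(x)\|\le U(x),\qquad\|(Y_x^{-\alpha}a)\xi_i\|\le\mathcal N(x).
\]
Put $\Psi_i(x)=I(\Phi_i(x)\otimes\Gamma(b'_x)\xi_i)$. Then, for every bounded operator $O$ on $\cH_P$,
\[
\big|\la\Psi_1,O\Psi_2\ra-\la\Phi_1,O\Phi_2\ra\la\xi_1,\xi_2\ra\big|\lesssim\|O\|\,\|U\|_2\|U\mathcal N\|_2 .
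\]
\end{lemma}

\subsection{Proof of Theorem \ref{t:main}}\label{s:end}
Choose $0\le\theta\in C_0^\infty(\{|x|<1\})$ with $\int\theta=1$, and let $\vartheta(X)=\min\{1,(\rho(X)-2)_+\}$. Writing $j_X$ and $b_X$ for the operators $j$ and $b$ centered at $X$, define
\begin{align*}
\Psi_t(x)&=\int\theta(x-X)\vartheta(X)\,T_X(\Phi_t(x))\varphi_t\,dX,\\
\tilde\Phi_t(x)&=\int\theta(x-X)\vartheta(X)\,\Gamma(j_X)\Phi_t(x)\,dX .
\end{align*}
On the support of the integrands, $\rho(X)$ is comparable to $r(x)$, and $Y_X$ to $Y_x$. Moreover,
\[
(1-\Gamma(j_X))^2\le\dG(1-j_X)\lesssim\rho^{-2\alpha}\dG(Y_X^{2\alpha}),
\]
and $\vartheta=1$ for $\rho\ge3$. Hence Lemma \ref{l:cloud} gives, for every $K$,
\begin{equation}\label{cut}
\|\tilde\Phi_t(x)\|_x\lesssim U_t(x),\qquad\|K^N(\Phi_t(x)-\tilde\Phi_t(x))\|\lesssim r(x)^{-\alpha}U_t(x).
\end{equation}

\smallskip\noindent\textbf{Step 1} (the initial state). We claim that
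\begin{equation}\label{init}
\|I(\cJ(u)\otimes\varphi)-\Psi_0\|\lesssim d^{-1/2+\gamma}.
\end{equation}
At the point $x$, the difference equals
\[
I\big((\Phi_0-\tilde\Phi_0)(x)\otimes\varphi\big)+\int\theta(x-X)\vartheta(X)\,I\big(\Gamma(j_X)\Phi_0(x)\otimes(1-\Gamma(b_X))\varphi\big)dX .
\]
By (F1), $\|I(\Phi\otimes\xi)\|\le\|K^N\Phi\|\|e^{\delta N/2}\xi\|$ for large $K$. The first term is therefore $O(d^{-\alpha})$ in $\cH$, by \eqref{cut} and Lemma \ref{l:spread}.

In the second term, the region $|x|>3d/16$ contributes $O(d^{-2})$, by \eqref{tail}. Elsewhere $|X|\le d/4$, and (F2) gives $\|A^*1_{|y|\ge d}\|\lesssim d^{-1/2+\gamma}$. Since $(1-\Gamma(b))^2\le\dG(AA^*)$, (C2) yields
\[
\|e^{\delta N/2}(1-\Gamma(b_X))\varphi\|\lesssim d^{-1/2+\gamma}\|N^{1/2}e^{\delta N/2}\varphi\|\lesssim d^{-1/2+\gamma}.
\]
This proves \eqref{init}.

\smallskip\noindent\textbf{Step 2} (Cook's method). By Lemmas \ref{l:cloud} and \ref{l:T}, $\Psi_t$ belongs to $\cD(H)$ and is continuously differentiable in $t$, with
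\[
i\partial_t\Psi_t(x)=\int\theta\,\vartheta\,\Big(T_X\big((H_{P\vee E}\Phi_t)(x)\big)\varphi_t+T_X(\Phi_t(x))H_{Q\vee E}\varphi_t\Big)dX .
\]
We compute $(H-i\partial_t)\Psi_t$. The terms with $H_Q$, $H_{Q,E}$ and $\omega_0$ cancel. The terms with $H_E$ and $H_{P,E}$ leave the first and third vectors of Lemma \ref{l:T}(b). The Laplacian leaves
\[
-\int\vartheta(X)\Big(\tfrac12\Delta\theta(x-X)\,T_X(\Phi_t(x))+\nabla\theta(x-X)\cdot T_X(\nabla\Phi_t(x))\Big)\varphi_t\,dX .
\]
Here we integrate by parts once in $X$. The derivative falls either on $T_X$, where Lemma \ref{l:T}(b) applies, or on $\vartheta$. In the latter case $r(x)\le5$, and Lemma \ref{l:T}(a) suffices. Finally, $\Psi_t$ vanishes for $x\in\Omega$, so (C3) applies to $H_{P,Q}\Psi_t$. Altogether, by Lemmas \ref{l:cloud} and \ref{l:spread},
\[
\|(H-i\partial_t)\Psi_t\|\lesssim\big\|U_t\big(\cE_\mu+r^{-\mu}+r^{-\beta}\big)\big\|_2\lesssim R_t^{3/2}\big((d+t)^{-\mu}+(d+t)^{-\beta}\big).
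\]
Let $\mathsf e(t)$ denote the right side of the estimate in Theorem \ref{t:main}, with $C=1$. Integrating in time and using \eqref{init}, we obtain
\begin{equation}\label{cook}
\|e^{-itH}I(\cJ(u)\otimes\varphi)-\Psi_t\|\lesssim\mathsf e(t).
\end{equation}

\smallskip\noindent\textbf{Step 3} (the reduced state). Let $\tilde\Psi_t(x)=I(\tilde\Phi_t(x)\otimes\Gamma(b'_x)\varphi_t)$. By Lemmas \ref{l:change} and \ref{l:spread}, $\|\Psi_t-\tilde\Psi_t\|\lesssim\mathsf e(t)$.

Now restore the index $i$ of $(u_i,\varphi_i)$. Apply Lemma \ref{l:exch} to $\tilde\Psi^i_t$ and $\tilde\Psi^m_t$, using \eqref{cut} and \eqref{num}. Lemma \ref{l:spread} holds for every pairing of a $u_i$ with a $\varphi_m$, so it bounds $\|U\mathcal N\|_2$ by a multiple of $\mathsf e(t)$. The vectors $\varphi_{i,t}$ are orthonormal. Thus, for $\|O\|\le1$,
\[
\big|\la\tilde\Psi_t^i,O\tilde\Psi_t^m\ra-\delta_{im}\la\Phi^i_t,O\Phi^i_t\ra\big|\lesssim\mathsf e(t).
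\]
Summing over $i,m$ and using \eqref{cook}, we obtain the theorem with $\Psi_{\rm in}$ replaced by $\sum_iI(\cJ(u_i)\otimes\varphi_i)$. The case $t=0$, $O=1$ shows that the squared norm of this vector is $1+O(d^{-1/2+\gamma})$. Normalizing it does not affect the estimate. \qed

\appendix
\section{Appendix for Section \ref{s:proof}}\label{a:A}

\subsection{The dressed atom and proof of Lemma \ref{l:cloud}}\label{a:cloud}
For small $|\lambda_0|$, the following facts are proved in \cite{FFS1} and \cite[Appendix A.1]{FFS}. Property (D1) holds, and (D3) holds for $|k|<(1-\nu)/6$. For $|p|<\nu$, the function $E$ extends analytically to the complex ball $|z-p|<(1-\nu)/2$, where $|E(z)-z\cdot z/2|\le(1-\nu)^2/36$.

Cauchy's estimate then gives (D2). For the remaining $k$ in (D3), use
\begin{gather*}
\tfrac12(p-k-P_E)^2\ge\tfrac12p^2-\nu|k|-\nu H_E,\\
H_{P,E}\ge-(1-\nu)H_E-C_\nu\lambda_0^2,\qquad E(p)\le\tfrac12p^2 .
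\end{gather*}
These give $E(p-k)\ge E(p)-\nu|k|-C_\nu\lambda_0^2$, which suffices for small $|\lambda_0|$. Longitudinal photons of total momentum $k'$ cost at least the energy $|k'|$. So they change neither $\psi(p)$ nor (D3).

We now estimate the $n$-photon components $\psi^{(n)}$ of $\psi(p)$, starting from the iterated pull-through formula, as in \cite{Fr,DP}. For $J\subset\{1,\dots,n\}$ put $k_J=\sum_{i\in J}k_i$, $S_J=\sum_{i\in J}|k_i|$ and
\[
\mathcal R_J=\big(H(p-k_J)-E(p)+S_J\big)^{-1}.
\]
With $h(k)=\sum_i\sigma_ih_0^i(k)$, the formula reads
\[
\psi^{(n)}=\frac{(-1)^n}{\sqrt{n!}}\sum_{\pi\in\mathfrak S_n}\big\la\vac,\mathcal R_{\{\pi_1,\dots,\pi_n\}}h(k_{\pi_n})\cdots\mathcal R_{\{\pi_1\}}h(k_{\pi_1})\psi(p)\big\ra_{\cF}.
\]
In particular, $\psi^{(n)}$ is supported where all $|k_i|\le1$. By (D3), $\|\mathcal R_J\|\lesssim S_J^{-1}$. Since $\frac12(q-P_E)^2\le H(q)+C$, also
\[
\|(p-k_J-P_E)\mathcal R_J\|\lesssim S_J^{-1}+S_J^{-1/2}.
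\]

In the resolvents, regard $k_i$ and $|k_i|$ as independent variables, and give each a complex increment of size at most $\epsilon|k_i|/\sqrt n$. As $S_J\le n$, the increments of $k_J$ and $S_J$ are at most $\epsilon\min(S_J,S_J^{1/2})$. For a small fixed $\epsilon$, a Neumann series shows that $\mathcal R_J$ stays analytic and bounded by $C/S_J$. We use Cauchy's formula and the identity
\[
\sum_\pi\prod_mS_{\{\pi_1,\dots,\pi_m\}}^{-1}=\prod_i|k_i|^{-1}.
\]
For multi-indices with $|\ell_i|\le1$, they give
\begin{equation}\label{sym}
\big|\partial^{\ell_1}_{k_1}\cdots\partial^{\ell_n}_{k_n}\psi^{(n)}\big|\le\frac{C^n}{\sqrt{n!}}\prod_{i=1}^nn^{|\ell_i|/2}|k_i|^{-1/2-|\ell_i|}.
\end{equation}

Fix $\alpha<\alpha'<1$ and $0<\epsilon<1-\alpha'$. Let $1/q=1/2+(1-\alpha')/3$. The embedding $W^{1,q}\subset H^{\alpha'}$ and H\"older's inequality show that, for $f$ supported in $|k|\le1$,
\begin{equation}\label{sob}
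\|Y^{\alpha'}f\|^2\lesssim\|f\|^2+\||k|^\epsilon\nabla_kf\|^2 .
\end{equation}
We apply this in each variable. By \eqref{sym} and $n^n\le e^nn!$,
\[
\|\Gamma(Y^{\alpha'})\psi^{(n)}\|\le C^n,\qquad\|\psi^{(n)}\|\le C^n/\sqrt{n!},
\]
uniformly in $|p|<\nu$.

Let $\tilde\zeta\in C_0^\infty(\{|p|<\nu\})$ equal $1$ on $\operatorname{supp}\zeta$, and put $\check\psi(z)=(2\pi)^{-3}\int e^{ip\cdot z}\tilde\zeta(p)\psi(p)\,dp$. The last two bounds hold for $\check\psi(z)$ as well. By (D1), also $\|\check\psi(z)\|\le C_m\la z\ra^{-2m}$ for all $m$. Taking a geometric mean,
\[
\|\check\psi^{(n)}(z)\|\le C_m'C^n(n!)^{-1/4}\la z\ra^{-m}.
\]
H\"older's inequality between this bound and the bound with $\Gamma(Y^{\alpha'})$ gives
\[
\|\Gamma(KY^\alpha)\check\psi(z)\|\le C_K\la z\ra^{-5}\quad\text{for every }K.
\]
The lemma follows, because
\[
\Phi_t(x)=e^{-ix\cdot P_E}\int u_t(x-z)\check\psi(z)\,dz
\]
and $e^{-ix\cdot P_E}$ translates all photons by $x$. Applying $H_E$ or $-i\nabla_x$ multiplies $\psi^{(n)}$ by $\sum_i|k_i|$ or $p-\sum_ik_i$. This changes the above bounds only by a factor $C(n+1)$. \qed

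\subsection{Proof of Lemma \ref{l:one}}
\emph{Proof of \eqref{o3}.} By scaling, it suffices to show that $Y^{\eta'}F|y|^{-\eta}$ is bounded. This is clear for the multiplication operators. The operator $F=[|k|,j_0]$ is bounded, because $||k|-|k'||\le|k-k'|$. Off the diagonal, its kernel is a multiple of $(j_0(y)-j_0(y'))|y-y'|^{-4}$. On the region where $|y'|\le1/4$ or $|y|\ge2$, this kernel is bounded by $CY^{-4}1_{|y'|\le1}$, and the weighted operator is Hilbert--Schmidt. On the remaining region both weights are bounded.

\emph{Proof of \eqref{o1}.} Let $B=|k|^{1/2}e^{-i\tau|k|}F|k|^{-1/2}$, with $|X|+|\tau|\le1/4$. By scaling, it suffices to bound $|y-X|^{-\eta}B$. As $\eta<3/2$, this follows if $B$ is uniformly bounded from $L^2$ to $L^2$ and from $L^2$ to $L^\infty(\{|y-X|\le1/8\})$.

In momentum space, the kernel of $F$ (of $1-F$, if $F=1-j_0$) is rapidly decreasing in $k-k'$. We have $|k|^{1/2}\le|k'|^{1/2}+|k-k'|^{1/2}$, and $|k|^{-1/2}L^2\subset L^1+L^2$. Young's inequality gives the first bound.

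For the second, let $g_s$ be the convolution kernel of $|k|^se^{-i\tau|k|}$, with $s=1/2$ or $3/2$. Integrating in polar coordinates gives, for $|z|>|\tau|$,
\[
g_s(z)=|z|^{-1}\big(c_+(|z|+\tau)^{-s-2}+c_-(|z|-\tau)^{-s-2}\big).
\]
Thus $g_s$ and $\nabla g_s$ are $O(\la z\ra^{-7/2})$ for $|z|\ge|\tau|+1/8$. This region contains $y-y'$ whenever $|y-X|\le1/8$ and $|y'|\ge1/2$.

Let $f$ be bounded, have bounded gradient, and vanish for $|y'|\le1/2$. For $|y-X|\le1/8$, the function $y'\mapsto g_s(y-y')f(y')$ is then uniformly bounded in $H^1$ and in $Y^{-1/2}L^2$. By (F3), its images under $|k|^{\pm1/2}$ are bounded in $L^2$. This proves the second bound if $F$ is a multiplication operator. For the commutator, write $F=(1-j_0)|k|-|k|(1-j_0)$ and apply it to both terms.

\emph{Proof of \eqref{o2}.} We have $\|\kappa^{-1}f\|\le\|f\|+\||k|^{-1/2}f\|$. The first term is estimated by (F2) and $\|F_\rho Y^{-\eta}\|\lesssim\rho^{-\eta}$. The second is estimated by (F2) and the adjoint of \eqref{o1}. \qed

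\subsection{Proof of Lemma \ref{l:exch}}\label{a:exch}
We view Fock vectors as functions of a finite set $Z$ of photons, each labeled by its position and vector index. The measure on such sets is $dZ=\sum_n\frac1{n!}dy_1\cdots dy_n$ (Guichardet's representation; see \cite{Me}). Write $f(Z)=\prod_{y\in Z}f(y)$. Then
\[
I(\Phi\otimes\xi)(Z)=\sum_{Z=Z_1\sqcup Z_2}\Phi(Z_1)\otimes\xi(Z_2).
\]
An integral over $Z$ of a sum over partitions of $Z$ equals the integral over the parts separately. By (F1) and density, we may assume that all vectors have finitely many photons. Intersecting the partitions in $\Psi_1$ and $\Psi_2$, we get
\begin{multline*}
\la\Psi_1,O\Psi_2\ra=\int dZ\,dV\,dV'\,dW\ \la\xi_1(V'\cup W),\xi_2(V\cup W)\ra_{\cH_Q}\\
\times\big\la b'(V'\cup W)\Phi_1(Z\cup V),\,O\,b'(V\cup W)\Phi_2(Z\cup V')\big\ra_{\cH_P}.
\end{multline*}
Here $b'(\cdot)$ is the operator of multiplication by $x\mapsto b'_x(\cdot)$. Let $Q_{m,n}$ be the contribution of $|V|=m$, $|V'|=n$.

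The term $Q_{0,0}$ is the matrix element of $O$ between the vectors $\Phi_i(x)\otimes\Gamma(b'_x)\xi_i$. Since $\|(1-\Gamma(b'_x))\xi_i\|\le\mathcal N(x)$, it differs from $\la\Phi_1,O\Phi_2\ra\la\xi_1,\xi_2\ra$ by at most $2\|O\|\|U\|_2\|U\mathcal N\|_2$.

The function $\la y\ra^{-2\alpha}$ is a mixture of Gaussians. Hence
\[
b'_x(y)=\int e^{iq\cdot(y-x)}\,\mathfrak m(dq)
\]
for a measure $\mathfrak m$ of total variation at most $2$. Insert this formula in each factor of $b'(V)$ and $b'(V')$, and absorb the phases depending on $x$ into $O$. This does not change $\|O\|$. For fixed $q$'s, the integrals over $V$ and $V'$ now separate. Put
\[
S_m(x;Z,W)=\int_{|V|=m}dV\,e^{i\sum_rq_r\cdot y_r}\,b'_x(W)\,\overline{\Phi_1(x;Z\cup V)}\otimes\xi_2(V\cup W).
\]
Define $S'_n$ in the same way, with the indices $1$ and $2$ exchanged. The bilinear form
\[
(\bar f\otimes\xi,\ g\otimes\bar\xi')\longmapsto\la f,Og\ra\la\xi',\xi\ra
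\]
on $(\overline{\cH_P}\otimes\cH_Q)\times(\cH_P\otimes\overline{\cH_Q})$ has norm $\|O\|$. Therefore
\[
|Q_{m,n}|\le2^{m+n}\|O\|\sup_q\|S_m\|\,\sup_q\|S'_n\|,
\]
with $L^2$ norms in $(x,Z,W)$.

By the Schwarz inequality in $V$, $\|S_m\|^2\le\int P_m(x)P'_m(x)\,dx$, where
\begin{align*}
P_m(x)&=\int_{|V|=m}dZ\,dV\,c'_x(V)^{-1}|\Phi_1(x;Z\cup V)|^2,\\
P'_m(x)&=\int_{|V|=m}dV\,dW\,c'_x(V)\,b'_x(W)^2\,\|\xi_2(V\cup W)\|^2 .
\end{align*}
First,
\[
\sum_m16^mP_m(x)=\la\Phi_1(x),\Gamma(1+16Y_x^{2\alpha})\Phi_1(x)\ra\le U(x)^2 .
\]
Second, $b'^2\le b'$ and $b'+c'=1$. Hence $P'_m\le1$ for all $m$, and for $m\ge1$,
\[
P'_m(x)\le\la\xi_2,(1-\Gamma(b'_x))\xi_2\ra\le\mathcal N(x)^2 .
\]
Thus $\|S_m\|\le4^{-m}\|U\|_2$ for all $m$, and $\|S_m\|\le4^{-m}\|U\mathcal N\|_2$ for $m\ge1$. The same holds for $S'_n$. Summing over $(m,n)\ne(0,0)$ finishes the proof. \qed

\subsection{Proof of Remark \ref{r:pol}}\label{a:pol}
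Let $k_\perp=(k_1,k_2)$. Now $|\nabla h|\lesssim|k|^{1/2}/|k_\perp|$, so \eqref{sym} holds with $|k_i|^{-|\ell_i|}$ replaced by $|k_{i,\perp}|^{-|\ell_i|}$. Inequality \eqref{sob} holds with the weight $|k_\perp|^\epsilon$ if $\epsilon<2(1-\alpha')/3$. Hence Lemma \ref{l:cloud} is unchanged, and $Y^{1-\gamma}\kappa^{-1}h\in L^2$. We used \eqref{hreg} only for the third vector in Lemma \ref{l:T}(b). That estimate now holds with $1-\gamma$ in place of $\mu$. This adds the term $R_t^{3/2}(d+t)^{-1+\gamma}$ in Step 2. \qed

\section{Proof of Theorem \ref{t:opt}}\label{a:B}

\subsection{Response to a slowly varying potential}
Let $V(z,s)=\int e^{iq\cdot z}\hat V(q,s)\,dq$ take values in the Hermitian $2\times2$ matrices. Assume that $\hat V$ is continuous in $s$ and that $\int\sup_{0\le s\le\tau}\|\hat V(q,s)\|\,dq<\infty$. Define
\[
\Theta(p)=\int_0^\tau\big\la\psi(p),V(s\nabla E(p),s)\psi(p)\big\ra\,ds .
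\]

\begin{lemma}\label{l:resp}
Suppose that $\Theta$ is not constant on $\{\zeta\ne0\}$. There is $c>0$ such that, for all small $\epsilon>0$ and all large $d$, the following holds. Adding $\epsilon d^{-1}V(x/d,t/d)$ to $H_{P\vee E}$ changes the reduced state on $\cH_P$ of the solution with initial value $\cJ(u_1)$, at time $\tau d$, by at least $c\epsilon$ in trace norm. This remains true if $V$ is changed by a term that tends to zero uniformly as $d\to\infty$.
\end{lemma}

\begin{proof}
In the fiber representation, $\Phi_t$ is the function $e^{-itE(p)}f(p)$, with $f=\hat u_1\zeta\psi$. The operator $e^{iq\cdot x/d}$ translates $p$ by $q/d$. By dominated convergence, as $d\to\infty$,
\[
V(x/d,s)\Phi_{sd}=e^{-isdE(p)}V(s\nabla E(p),s)f(p)+o(1)\quad\text{in }L^2 .
\]
By the spectral theorem and the Riemann--Lebesgue lemma, integration in $s$ against $e^{isd(H(p)-E(p))}$ converges to integration against the ground state projection. The Dyson series therefore gives, for the perturbed solution at time $\tau d$,
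\[
(1-i\epsilon\Theta)\Phi+\epsilon\,o(1)+O(\epsilon^2),\qquad\Phi=\Phi_{\tau d}.
\]
To first order, the reduced state changes by $-i\epsilon\operatorname{Tr}_{\cF}\big(|\Theta\Phi\ra\la\Phi|-|\Phi\ra\la\Theta\Phi|\big)$.

Split $\Phi=\Phi^0+\Phi^\perp$ into its vacuum component and the rest. Subtracting a real constant from $\Theta$, we may assume $\Theta\Phi^0\perp\Phi^0$. The vacuum components then contribute an operator of trace norm $2\epsilon\|\Phi^0\|\|\Theta\Phi^0\|$. The remaining components contribute at most $2\epsilon\|\Phi^\perp\|\|\Theta\Phi^\perp\|$, which by (D1) is at most a third of this. Finally, $\|\Phi^0\|\|\Theta\Phi^0\|$ does not depend on $d$. It is positive, because $\hat u_1$ is analytic and hence nonzero almost everywhere.
\end{proof}

\subsection{The two examples}
\emph{Proof of \textup{(b)}.} Choose $p$ with $\zeta(p)\ne0$ and $\tau|\nabla E(p)|>1$. By (D2), there is $p'$ with $\zeta(p')\neq0$ such that $\nabla E(p')$ is not parallel to $\nabla E(p)$. Let $0\le V\in C_0^\infty(\{|z|>1\})$ be positive at $\tau\nabla E(p)$ and vanish on the line $\R\nabla E(p')$. Then $\Theta(p)>0=\Theta(p')$. Take $H_{P,Q}=\epsilon d^{-1}V(x/d)$ with a small fixed $\epsilon$. This interaction vanishes outside $\Omega$, and Lemma \ref{l:resp} applies.

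\smallskip
\emph{Proof of \textup{(a)}.} For $g\in C_0^\infty(\{|y|>3\};\C^3)$, let $g_d(y)=d^{-2}g(y/d)$ and
\[
H_{Q,E}=a^*(g_d)+a(g_d).
\]
The norms $\|g_d\|$ and $\||k|^{-1/2}g_d\|$ are bounded in $d$, so (C4) holds uniformly. The vector $\varphi_t$ is coherent, with amplitude $f_t=(e^{-it|k|}-1)\hat g_d/|k|$. Since $\|f_t\|^2\le2t\||k|^{-1/2}g_d\|^2$, hypothesis (B5) of \cite{FFS} holds as well.

The Weyl operator of $f_t$ commutes with the observables of $P$. Conjugation with it turns $H$, up to a constant, into
\[
H_{P\vee E}+2\sum_i\sigma_i\operatorname{Re}\la h^i_x,f_t\ra=H_{P\vee E}+d^{-3/2}\big(V(x/d,t/d)+o(1)\big),
\]
where
\[
V(z,s)=2\sum_i\sigma_i\operatorname{Re}\ i\lambda_0\int e^{iq\cdot z}|q|^{-1/2}(e^{-is|q|}-1)\big(P_\perp(q)\hat g(q)\big)_i\,dq .
\]
Lemma \ref{l:resp}, with $\epsilon=d^{-1/2}$, proves (a) provided that $\Theta$ is not constant for some $g$.

Let $m(p)=\la\psi(p),\vec\sigma\psi(p)\ra$. By (D1), $m_3(p)\le-1/2$. We have $\Theta(p)=2\operatorname{Re}\,i\lambda_0\int G_p\cdot\hat g\,dq$, where
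\[
G_p(q)=|q|^{-1/2}P_\perp(q)m(p)\int_0^\tau e^{isq\cdot\nabla E(p)}(e^{-is|q|}-1)\,ds .
\]
Pick $p,p'\in\{\zeta\ne0\}$ with $\nabla E(p)\ne\nabla E(p')$, and suppose that $\Theta(p)=\Theta(p')$ for all $g$. Then the Fourier transform of $G_p-G_{p'}$ is supported in $|y|\le3$. So $G_p-G_{p'}$ is an entire function. On each ray $q=\varrho\omega$, $|\omega|=1$, it is $\varrho^{1/2}$ times an entire function of $\varrho$. It must therefore vanish. But
\[
G_p(\varrho\omega)=\varrho^{1/2}P_\perp(\omega)m(p)\Big(-\frac{i\tau^2}2+\frac{\tau^3\varrho}3\big(\omega\cdot\nabla E(p)-\tfrac12\big)+O(\varrho^2)\Big).
\]
Comparing coefficients gives first $m(p)=m(p')$ and then $\nabla E(p)=\nabla E(p')$. This is a contradiction. \qed

\smallskip
If $g$ is multiplied by $\epsilon d^{1/2}$, with $\epsilon$ small and fixed, Lemma \ref{l:resp} gives $\Delta(\tau d)\ge c\epsilon$. All hypotheses then hold except for the uniformity of $M$. Hence the constant in Theorem \ref{t:main} must depend on $M$.

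\end{document}
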